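\documentclass[aps,prd,preprint,tightenlines,eqsecnum,nofootinbib]{revtex4}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}
\def\t{\theta}
\def\e{\epsilon}

\begin{document}

\title{Temperature-reflection beyond perturbation theory:\\ exact invariance, phases, and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McGady has conjectured that thermal path integrals in quantum field theory are invariant, up to a phase, when the temperature changes sign (T-reflection). He has also given perturbative evidence that coupling constants must be reflected at the same time. In this paper we treat T-reflection non-perturbatively, as an analytic continuation. First, we prove exact invariance, with reflected couplings, for Hamiltonian lattice theories of gauge fields, fermions and self-interacting scalars, in any dimension and at any coupling. The phase is $+1$: the sign carried by each free scalar mode is removed by an arbitrarily weak self-interaction. Second, we prove that the couplings cannot be held fixed. The imaginary inverse-temperature axis is a natural boundary for lattice QED and QCD at every coupling. The same holds for lattice $\phi^4$ and Yukawa theories, and for the continuum sine-Gordon model in its attractive regime, outside a set of couplings of Hausdorff dimension zero. Third, for lattice QED, QCD, $\phi^4$ and $\phi^6$ theory, we show that every continuation which reaches the reflected theory gives the same answer.
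\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

The partition function of $N$ harmonic oscillators,
\begin{align}
Z_{\rm free}(\beta)=\prod_{i=1}^{N}\frac{1}{2\sinh(\beta\omega_i/2)}~, \label{eqFree}
\end{align}
is meromorphic in the inverse temperature $\beta$, and is multiplied by $(-1)^N$ when $\beta$ changes sign. Ba\c{s}ar, Cherman, McGady and Yamazaki~\cite{BCMY} found that many free or exactly solved field theories formally obey a similar relation,
\begin{align}
Z(-\beta)=e^{i\gamma}Z(\beta)~. \label{eqT}
\end{align}
McGady~\cite{M1} then proposed that this T-reflection is a general property of quantum field theory (QFT), to be realized by continuing the path integral along $\beta\to e^{i\t}\beta$. He suggested that $e^{i\gamma}$ is a global anomaly, and that Eq.~\eqref{eqT} determines the vacuum energy.

For interacting theories, the proposal comes with a modification. Perturbation theory for the anharmonic oscillator is invariant if the coefficient $\lambda_n$ of $x^n$ is also transformed, and an analogous rule was conjectured for a gauge coupling $g$:
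\begin{align}
\beta\to-\beta~,\qquad \lambda_n\to(-i)^{n+2}\lambda_n~,\qquad g\to-ig~. \label{eqRule}
\end{align}
The free frequencies $\omega_i$ do not change, so every Boltzmann factor $q=e^{-\beta\omega}$ is inverted. In thermal gauge theory, the main evidence was a formal check on part of the first-order correction to the partition function of ${\cal N}=4$ super Yang-Mills theory.

\subsection{Goals of this paper}\label{secGoals}

We address three questions left open in~\cite{M1}.

First: can the exact partition function of an interacting theory be continued to the reflected point~\eqref{eqRule}, and is it invariant? Theorem~\ref{thmExact} shows that it can, and that it is, for lattice theories of scalars, fermions and gauge fields. The result holds for any compact connected gauge group, any dimension, any finite volume and any coupling strength. The phase is always $e^{i\gamma}=1$, in contrast with the phase $(-1)^N$ of Eq.~\eqref{eqFree}.

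Second: must the couplings move? The geometric argument for T-reflection in~\cite{M1} is that $\beta$ and $-\beta$ generate the same thermal circle, and it makes no reference to couplings. Theorems~\ref{thmScalar}, \ref{thmGauge} and~\ref{thmSG} show that in three large classes of interacting theories $Z(\beta)$ has no continuation at fixed couplings to any point with $\re\beta<0$. For lattice QED and QCD this holds at every coupling. In the other two classes it holds outside a set of couplings of dimension zero. A free theory develops such a barrier only when it has infinitely many modes, and~\cite{M1} avoids it by reflecting before removing the cutoff. With interactions, the barrier is already there at finite cutoff.

Third: once couplings are allowed to move, does the answer depend on the path? Theorem~\ref{thmUnique} shows that it does not in lattice QED, QCD, $\phi^4$ and $\phi^6$ theory. The trivial phase is therefore not an artifact of our choice of path.

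\subsection{Structure of the paper}\label{secStructure}

Section~\ref{secTools} fixes definitions and proves two general lemmas. Section~\ref{secExact} proves exact invariance, and discusses the phase and the vacuum energy. Section~\ref{secFail} establishes the natural boundaries, and section~\ref{secUnique} uses them to prove uniqueness. Section~\ref{secEnd} lists what remains open. Two estimates for the sine-Gordon model are in appendix~\ref{appSG}.

\subsection{T-reflection and natural boundaries in the literature}\label{secContext}

The closest earlier work is~\cite{BCMY,M1}, and the rule~\eqref{eqRule} is taken from~\cite{M1}. The sequels~\cite{M2,DM} concern two-dimensional conformal field theories (CFTs). They extend modular forms to the lower half-plane by prescribing an action of the reflection, which does not involve crossing the real axis analytically. Li and Meurice~\cite{LM} related $g^2$ to $-g^2$ in Euclidean $SU(2)$ lattice gauge theory. Their change of variables uses the central element $-1$, is unavailable for $SU(3)$, and does not reflect the temperature. Costin, Dunne and Saraeb~\cite{CDS} cross the natural boundaries of mock theta functions by resurgence. We know of no earlier non-perturbative proof of invariance under~\eqref{eqRule}, nor of a natural boundary for $Z(\beta)$ in the interacting field theories treated here.

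Several of our tools are classical. The scaling argument of section~\ref{secExact}, together with analyticity in lower-order couplings, goes back to the work of Symanzik and Simon on the anharmonic oscillator~\cite{Simon}; see also~\cite{Kato}. Lemma~\ref{lemStable} is an argument of Hartogs and Lelong in complex analysis. For one anharmonic oscillator the natural boundary follows directly from the gap theorem for Dirichlet series, and Yajima~\cite{Yajima} proved the related fact that the propagator is nowhere smooth. Gauss sums at rational times are familiar from the Talbot effect~\cite{BK}, and the last step of section~\ref{secGauge} is a version of quantum averaging~\cite{Weinstein}.

\section{T-reflection as an analytic continuation}\label{secTools}

\subsection{Why a definition is needed}\label{secDef}

Formal inversion of $q$ is known to depend on how a series is written (see, for example,~\cite{CDS}). Consider
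\begin{align}
L(q)=\sum_{m\geq1}\frac{q^m}{(1-q^m)^2}=\sum_{n\geq1}\frac{n\,q^n}{1-q^n}~.
\end{align}
Inverting the first sum term by term, as in section VII~B of~\cite{M1}, gives $L(q)$. Inverting the second and using $\zeta$-function regularization, as in section II~B of~\cite{M1}, gives $1/12-L(q)$. We therefore adopt the other definition proposed in~\cite{M1}, namely analytic continuation.

We say that a function holomorphic for $\re\beta>0$ has a \emph{natural boundary} if it has no meromorphic continuation across any point of the imaginary axis. Since poles are isolated, it suffices to find a dense set of points on the axis where holomorphic continuation fails.

We call a subset of $\C$ \emph{polar} if it has logarithmic capacity zero. A countable union of Borel polar sets is polar. Polar sets have Hausdorff dimension zero, so they meet the real line in a set of measure zero~\cite{Ransford}. Throughout, $C$ denotes a constant that may change from line to line.

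\subsection{Subleading couplings}\label{secEntire}

Let $A_1,\dots,A_l$ be non-negative quadratic forms. Suppose that their sum is the form of a self-adjoint operator $A$, with $\tr e^{-\e A}<\infty$ for all $\e>0$. We call a Hermitian form $W$ \emph{subleading} if for every $\eta>0$ there is a $C_\eta$ such that
\begin{align}
|\<\psi|W|\psi\>|\leq\eta\,\<\psi|A|\psi\>+C_\eta\,\<\psi|\psi\>
\end{align}
on the form domain of $A$.

\begin{lemma}\label{lemEntire}
Let $W_1,\dots,W_m$ be subleading, and put $T=\sum_js_jA_j+\sum_aw_aW_a$. Then $\tr e^{-T}$ extends from positive $s_j$ and real $w_a$ to a holomorphic function on the domain $\re s_j>0$, $w_a\in\C$.
\end{lemma}

\begin{proof}
Let $T_n$ be the matrix of $T$ on the span of the first $n$ eigenvectors of $A$. The function $F_n=\tr e^{-T_n}$ is entire. On a compact subset of the domain we have $\re T\geq cA-C$, with $c>0$. Choose an orthonormal basis $v_i$ in which $T_n$ is triangular. Jensen's inequality gives
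\begin{align}
|F_n|\leq\sum_ie^{-\re\<v_i|T|v_i\>}\leq e^{C}\sum_i\<v_i|e^{-cA}|v_i\>\leq e^{C}\,\tr e^{-cA}~.
\end{align}
For real parameters, the form norms of $T$ and $A$ are equivalent. The eigenvalues of $T_n$ then decrease to those of $T$, by the Rayleigh-Ritz principle, so $F_n\to\tr e^{-T}$. By Montel's theorem and the identity theorem, the $F_n$ converge locally uniformly on the whole domain.
\end{proof}

\subsection{Stability of natural boundaries}\label{secStable}

We cannot compute the spectrum of an interacting field theory. The next lemma lets us transfer a natural boundary from one solvable point to almost all couplings.

\begin{lemma}\label{lemStable}
Let $F(s,\xi)$ be holomorphic for $\re s>0$ and $\xi\in\C$. If $F(s,0)$ has a natural boundary, then so does $F(s,\xi)$ for all $\xi$ outside a polar set.
\end{lemma}

\begin{proof}
Fix a rational number $t$, and expand $F=\sum_nc_n(\xi)(s-1-it)^n$. The $c_n$ are entire, and the radius of convergence obeys $R(\xi)\geq1$. Hence
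\begin{align}
u(\xi):=-\log R(\xi)=\limsup_{n\to\infty}\frac1n\log|c_n(\xi)|\leq0~,
\end{align}
and $u(0)=0$ by hypothesis.

The functions $\frac1n\log|c_n|$ are subharmonic. By Cauchy's estimates, they are locally uniformly bounded above. For such a sequence, the Brelot-Cartan theorem states that the upper semicontinuous regularization $u^*$ of the upper limit is subharmonic, and that $u^*=u$ outside a polar set (section 3.4 of~\cite{Ransford}). Here $u^*\leq0$ and $u^*(0)=0$, so the maximum principle gives $u^*\equiv0$.

Thus $R(\xi)=1$ outside a polar set. A power series has a singular point on its circle of convergence, and the only candidate is $s=it$. The lemma follows on taking the union of the exceptional sets over all rational $t$.
\end{proof}

Exceptions can occur in this generality. Let $\hat n$ be the number operator of an oscillator, and let $\Pi$ project onto the levels that are perfect squares. The partition function of $\hat n+(1-\xi)\Pi$ has a natural boundary at $\xi=0$, but is meromorphic at $\xi=1$.

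\section{T-reflection for interacting lattice field theories}\label{secExact}

\subsection{Scalars, fermions, and gauge fields}\label{secModel}

We keep time continuous and put space on a finite lattice, as in~\cite{KS}. The variables are $N$ real scalars $\phi_i$ with momenta $p_i$, link variables $U_\ell$ in a compact connected Lie group $G$, and an even number of Majorana operators $\chi_a$ acting on a Fock space ${\cal F}$. Any of the three may be absent. The Hamiltonian is
\begin{align}
H=\frac12\sum_ip_i^2+\sum_{n=0}^{2k}\lambda_nV_n(\phi,U)+\frac{g^2}{2}K+\frac{1}{g^2}B(U)+h_0(U)+y\,h_1(\phi,U)~. \label{eqH}
\end{align}
The couplings ${\bf c}=(\lambda_n,g,y)$ are real, with $\lambda_{2k}>0$ and $g>0$. Each term is gauge invariant, and we assume the following.
\begin{enumerate}
\item $V_n$ is a real homogeneous polynomial of degree $n$ in $\phi$, continuous in $U$, and $V_0=1$. Masses and covariant gradients are contained in $V_2$. The top term has no flat directions: $V_{2k}\geq c|\phi|^{2k}$, with $c>0$ and $k\geq2$.
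\item The electric term $K$ is the sum over links of the quadratic Casimir. The magnetic term $B$ is real and continuous.
\item The fermion terms are $h_j=\frac i4\sum_{a,b}\chi_aM^{(j)}_{ab}\chi_b$. The matrix $M^{(j)}$ is real, antisymmetric, continuous in $U$, and a homogeneous polynomial of degree $j$ in $\phi$. Every symmetrically ordered mass, hopping or Yukawa term has this form.
\item Gauge transformations act orthogonally on $\phi$. They act on ${\cal F}$ by operators $\exp(\frac14\chi X\chi)$, with $X$ real and antisymmetric. That is, the charges are also symmetrically ordered.
\end{enumerate}
We write $Z(\beta;{\bf c})=\tr e^{-\beta H}$. The trace is over the gauge-invariant states, and we assume that there are some. The reflected couplings $\tilde{\bf c}$ are
\begin{align}
\tilde\lambda_n=(-i)^{n+2}\lambda_n~,\qquad\tilde g=-ig~,\qquad\tilde y=-iy~.
\end{align}

\subsection{Exact invariance}\label{secProof}

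For $0\leq\t\leq\pi$, consider the path
\begin{align}
\begin{split}
&\beta(\t)=e^{i\t}\beta~,\qquad g(\t)=e^{-i\t/2}g~,\qquad y(\t)=e^{-i\t/2}y~,\\
&\lambda_n(\t)=e^{-i(n-2)\t/2}\lambda_n\quad(n<2k)~,\qquad\lambda_{2k}(\t)=e^{-i(k+1)\t}\lambda_{2k}~.
\end{split}\label{eqPath}
\end{align}
It ends at $(-\beta;\tilde{\bf c})$. It leaves $\lambda_2$, $h_0$ and the lattice unchanged, and so it inverts every free Boltzmann factor. Note that $\lambda_{2k}$ winds around the origin once more than the formula for $n<2k$ would prescribe. We will see in section~\ref{secUnique} that this extra winding is needed.

\begin{theorem}\label{thmExact}
For every Hamiltonian~\eqref{eqH} and every $\beta>0$, the partition function continues holomorphically, in $\beta$ and all couplings, along the path~\eqref{eqPath}. At the end of the path,
\begin{align}
Z(-\beta;\tilde{\bf c})=Z(\beta;{\bf c})~. \label{eqMain}
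\end{align}
\end{theorem}

\begin{proof}
For real parameters, the rescaling $\phi=\beta^{1/2}x$ is unitary and commutes with gauge transformations. It brings $\beta H$ to the form
\begin{align}
\Big[-\tfrac12\nabla_x^2+\beta^{k+1}\lambda_{2k}V_{2k}+\tfrac12\beta g^2K\Big]
+\Big[\frac{\beta}{g^2}B+\sum_{n<2k}\beta^{1+n/2}\lambda_nV_n\Big]
+\Big[\beta h_0+\beta^{3/2}y\,h_1\Big]~. \label{eqScaled}
\end{align}
Call the three brackets $A$, $W_{\rm B}$ and $W_{\rm F}$. The three terms of $A$ are non-negative. Comparison with a harmonic oscillator plus a Laplacian on a compact group shows that $\tr e^{-\e A}<\infty$. Every term of $W_{\rm B}$ and $W_{\rm F}$ is a matrix-valued function of norm at most $C(1+|x|^{2k-1})$, and is therefore subleading.

Lemma~\ref{lemEntire} now expresses $Z$ as a holomorphic function of the coefficients in~\eqref{eqScaled}, as long as the coefficients in $A$ have positive real part. Along the path~\eqref{eqPath} the coefficients in $A$ are constant. So the continuation exists, and it equals
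\begin{align}
Z(\t)=\tr\exp\big(-A-e^{2i\t}W_{\rm B}-e^{i\t}W_{\rm F}\big) \label{eqZtheta}
\end{align}
in the sense of that lemma. At $\t=\pi$ all coefficients are real again, and $Z(\pi)$ is the ordinary trace of $\exp(-A-W_{\rm B}+W_{\rm F})$.

It remains to undo the sign of $W_{\rm F}$. An even number of Majorana operators has a unique irreducible representation, which is therefore equivalent to its complex conjugate. Hence there is an antiunitary operator $J$ on ${\cal F}$ that commutes with every $\chi_a$. Define $(\Theta\Psi)(x,U)=J\Psi(x,U)$. This antiunitary operator commutes with $A$ and $W_{\rm B}$, which are real and act trivially on ${\cal F}$. It commutes with gauge transformations by assumption 4. It anticommutes with $W_{\rm F}$, because of the factor $i$ in assumption 3. The self-adjoint operators $A+W_{\rm B}\pm W_{\rm F}$ thus have the same spectrum on gauge-invariant states, and $Z(\pi)=Z(0)$.
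\end{proof}

Eq.~\eqref{eqMain} contains no cutoff-dependent factor. Whenever its right-hand side has a continuum limit, or the corresponding free energy density has a thermodynamic limit, the left-hand side has the same limit. No divergent product of phases needs to be regularized.

\subsection{The phase and the vacuum energy}\label{secPhase}

Some interacting theories are their own reflection. If there are no gauge fields, $y=0$, and $\lambda_n$ vanishes unless $n\equiv2$ mod 4, then $\tilde{\bf c}={\bf c}$. The simplest case is lattice $\phi^6$ theory,
\begin{align}
H=\frac12\sum_ip_i^2+V_2(\phi)+\lambda_6\sum_i\phi_i^6~, \label{eqSextic}
\end{align}
with $V_2$ positive definite. Theorem~\ref{thmExact} gives $Z(-\beta)=Z(\beta)$, with the same Hamiltonian on both sides. Along the way, $\lambda_6$ circles the origin twice.

This example tests the interpretation of $e^{i\gamma}$ as an anomaly. As $\lambda_6\to0^+$, the eigenvalues decrease to the free ones, so $Z(\beta)\to Z_{\rm free}(\beta)$. Therefore
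\begin{align}
\lim_{\lambda_6\to0^+}Z(-\beta)=Z_{\rm free}(\beta)~,\qquad{\rm whereas}\qquad Z_{\rm free}(-\beta)=(-1)^NZ_{\rm free}(\beta)~.
\end{align}
\emph{The free phase does not survive an arbitrarily weak interaction that respects the reflection.} The mechanism is visible in a single integral. With $z=e^{i\t}$, the function $\int dx\,e^{-z^2x^2-vx^6}$ is entire and even in $z$ for every $v>0$, while at $v=0$ it equals $\sqrt\pi/z$.

We turn to the vacuum energy $\lambda_0$. The reflection sends it to $-\lambda_0$. If we instead hold it fixed, as in~\cite{BCMY,M1}, the left-hand side of Eq.~\eqref{eqMain} is multiplied by $e^{2\beta\lambda_0}$. In the theory~\eqref{eqSextic}, invariance therefore forbids an added constant, exactly and at any coupling.

If the reflection is allowed to change the theory, however, this constraint is lost. Take one oscillator with potential $\phi^2/2+\lambda\phi^4-E$, for any $E\geq0$. The potential has a real zero. Expanding about that zero gives a unitarily equivalent Hamiltonian of the form~\eqref{eqH} with $\lambda_0=0$. Every such $E$ is thus compatible with an exact T-reflection at fixed $\lambda_0$.

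\section{The failure of fixed-coupling T-reflection in three classes of theories}\label{secFail}

We now hold the Hamiltonian fixed and vary only $\beta$. Ref.~\cite{M1} raised the possibility that a purely discrete spectrum is enough for T-reflection. All theories in this section have a purely discrete spectrum.

\subsection{Scalar and Yukawa theories}\label{secScalar}

\begin{theorem}\label{thmScalar}
In~\eqref{eqH}, omit the gauge fields and take $V_{2k}=\sum_i\phi_i^{2k}$. Fix all couplings other than $\lambda_{2k}$. Then $Z(\beta)$ has a natural boundary for all $\lambda_{2k}>0$ outside a polar set.
\end{theorem}

\begin{proof}
Put $\xi=\lambda_{2k}^{-1/(2k+2)}$, $s=\beta/\xi^2$ and $\phi=\xi x$. Then $\beta H$ becomes
\begin{align}
s\Big[\sum_i\big(-\tfrac12\partial_{x_i}^2+x_i^{2k}\big)+\sum_{n<2k}\xi^{n+2}\lambda_nV_n(x)+\xi^2h_0+\xi^3y\,h_1(x)\Big]~. \label{eqStrong}
\end{align}
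By Lemma~\ref{lemEntire}, $Z=F(s,\xi)$ with $F$ holomorphic for $\re s>0$ and $\xi\in\C$. At $\xi=0$ the variables decouple:
\begin{align}
F(s,0)=(\dim{\cal F})\,z(s)^N~,\qquad z(s)=\sum_ne^{-sE_n}~.
\end{align}
Here the $E_n$ are the eigenvalues of $-\frac12\partial_x^2+x^{2k}$. They obey the Bohr-Sommerfeld formula $E_n=c_k\,(n+\frac12+o(1))^{2k/(k+1)}$, with $c_k>0$ (chapter VII of~\cite{Titchmarsh}). Since $k\geq2$, the gaps $E_{n+1}-E_n$ tend to infinity.

The gap theorem states that a Dirichlet series with this property cannot be continued across any point of its line of convergence~\cite{Levinson}. So $z$ has a natural boundary. So does $z^N$, since otherwise we could take an $N$th root near a point of the axis where $z^N$ is holomorphic and non-zero. Lemma~\ref{lemStable} completes the proof.
\end{proof}

The argument applies to $F(s,\xi)$ unchanged when $y$ and the lower $\lambda_n$ are complex. We use this in section~\ref{secUnique}.

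\subsection{Lattice QED and QCD}\label{secGauge}

For gauge theories we can remove the exceptional set. By lattice QED or QCD we mean the Hamiltonian~\eqref{eqH} without scalars, with $G=U(1)$ or $SU(N_c)$. The lattice is periodic and cubic, of any positive dimension, with at least three sites per side. The term $B$ is a constant plus a linear combination of fundamental plaquette traces and their conjugates. The term $h_0$ is a $U$-independent operator plus hopping terms. Each hopping term is linear in one fundamental link matrix $U_\ell$ or $U_\ell^\dagger$. This includes pure Yang-Mills theory, and any number of quark flavors with any masses.

\begin{theorem}\label{thmGauge}
In lattice QED and QCD, $Z(\beta)$ has a natural boundary for every $g>0$ and all values of the fermion parameters.
\end{theorem}

We measure energies in units of $g^2/2$ and write
\begin{align}
H=H_0+W~,\qquad H_0=K+h~.
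\end{align}
Here $h$ acts only on ${\cal F}$, and the bounded operator $W$ contains the plaquette and hopping terms. Let $Z_0(\beta)=\tr e^{-\beta H_0}$.

The proof has three steps. We first show that at high temperature the distribution of electric flux is nearly invariant under adding flux loops. This implies that $Z_0(\e+it)$ is comparable to $Z_0(\e)$ as $\e\to0^+$, for a dense set of $t$. We then show that $W$ does not affect this behavior.

\subsubsection{Counting gauge-invariant states}

By the Peter-Weyl theorem, functions of the link variables decompose into finite-dimensional spaces ${\cal V}_\mu$. The label $\mu=(\mu_\ell)$ assigns a highest weight to each link. On ${\cal V}_\mu$, the operator $K$ has the value
\begin{align}
K(\mu)=|\mu+\rho|^2-|\rho|^2\geq|\mu|^2~,
\end{align}
where $\rho$ is the Weyl vector. In the standard normalization, inner products of weights are rational. Let ${\cal F}_e$ be the eigenspace of $h$ with eigenvalue $e$, and let $m_e(\mu)$ be the number of gauge-invariant states in ${\cal F}_e\otimes{\cal V}_\mu$. We set $m_e(\mu)=0$ if $\mu$ is not dominant. The Weyl dimension formula bounds $m_e(\mu)$ by a polynomial in $|\mu|$.

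Let $S$ be the set of $\nu$ for which ${\cal V}_\nu$ itself contains a gauge singlet, and let $\Lambda$ be the lattice generated by $S$. Wilson loops give non-zero elements of $S$, so $\Lambda$ has rank $r\geq1$. We need two properties of the multiplicities:
\begin{enumerate}
\item[(a)] $m_e(\mu+\nu)\geq m_e(\mu)$ for all $\nu\in S$.
\item[(b)] The functions $m_e$ are supported on finitely many cosets $\mu_c+\Lambda$.
\end{enumerate}
Both follow from standard invariant theory. The Cartan product ${\cal V}_\mu\otimes{\cal V}_\nu\to{\cal V}_{\mu+\nu}$ multiplies two functions and keeps the highest component. It makes ${\cal A}=\bigoplus_\mu{\cal V}_\mu$ a finitely generated commutative algebra without zero divisors~\cite{Popov}. Gauge transformations act on ${\cal A}$ by automorphisms that preserve the grading.

Multiplication by a non-zero singlet in ${\cal V}_\nu$ is therefore injective on ${\cal F}_e\otimes{\cal A}$, and it maps singlets to singlets. This is (a). Hilbert's finiteness theorem for covariants states that the singlets in ${\cal F}_e\otimes{\cal A}$ form a finitely generated module over the singlets in ${\cal A}$~\cite{PV}. Choosing homogeneous generators gives (b).

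By (a) there are infinitely many physical states, so $Z_0(\e)\to\infty$ as $\e\to0^+$. Consider the thermal probabilities
\begin{align}
P_\e(e,\mu)=\frac{m_e(\mu)\exp[-\e(K(\mu)+e)]}{Z_0(\e)}~.
\end{align}
We claim that for every $\nu\in\Lambda$,
\begin{align}
\lim_{\e\to0^+}\sum_{e,\mu}\big|P_\e(e,\mu+\nu)-P_\e(e,\mu)\big|=0~, \label{eqShift}
\end{align}
where $\mu$ runs over the whole weight lattice.

By the triangle inequality we may assume $\nu\in S$. Since $|K(\mu+\nu)-K(\mu)|\leq C(1+|\mu|)$, property (a) gives
\begin{align}
P_\e(e,\mu)-P_\e(e,\mu+\nu)\leq C\e\,(1+|\mu|)\,P_\e(e,\mu)~.
\end{align}
The left-hand side sums to zero, so its positive and negative parts have equal sums. The sum in~\eqref{eqShift} is thus at most $2C\e$ times the thermal average of $1+|\mu|$. The region $|\mu|\leq\e^{-2/3}$ contributes ${\cal O}(\e^{1/3})$. The rest vanishes faster than any power of $\e$, because $K(\mu)\geq|\mu|^2$ and the multiplicities grow polynomially. This proves~\eqref{eqShift}.

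\subsubsection{Revivals at rational times}

On each of the finitely many cosets, we complete the square:
\begin{align}
K(\mu_c+\nu)=|\nu+\sigma_c|^2+\kappa_c~,\qquad\nu\in\Lambda~.
\end{align}
Here $\sigma_c$ is the orthogonal projection of $\mu_c+\rho$ onto the span of $\Lambda$. It is a rational vector, so there is a positive integer $D$ with $D\sigma_c\in\Lambda$ for all $c$. Choose a positive integer $M$ such that $Q(x)=M|x|^2$ has an integer Gram matrix on $\Lambda$. Consider the times
\begin{align}
t=2\pi MD^2\,\frac ap~,\qquad a\in\Z~,\quad p~{\rm prime}~,\quad p\nmid2aD\det Q~. \label{eqTimes}
\end{align}
They are dense in $\R$.

At such a time, $t|\nu+\sigma_c|^2=2\pi aQ(D\nu+D\sigma_c)/p$. The corresponding phase depends only on the class of $\nu$ in $\Lambda/p\Lambda$, and the map $\nu\mapsto D\nu+D\sigma_c$ permutes these $p^r$ classes. Let $w_{e,c}(\e)$ be the total probability of the eigenvalue $e$ and the coset $c$. By~\eqref{eqShift}, each class within it has probability $p^{-r}w_{e,c}(\e)+o(1)$. Hence
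\begin{align}
\frac{Z_0(\e+it)}{Z_0(\e)}=\Gamma\sum_{e,c}w_{e,c}(\e)\exp[-it(\kappa_c+e)]+o(1)~,\qquad
\Gamma=\frac{1}{p^{r}}\sum_{x\in\Lambda/p\Lambda}\exp\Big[-\frac{2\pi iaQ(x)}{p}\Big]~.
\end{align}
The form $aQ$ is non-degenerate modulo the odd prime $p$, so this Gauss sum has modulus $|\Gamma|=p^{-r/2}$.

Choose a sequence $\e_j\to0^+$ along which the finitely many weights converge to limits $w_{e,c}$. The function $f(t)=\sum_{e,c}w_{e,c}\exp[-it(\kappa_c+e)]$ is entire and has $f(0)=1$. Its zeros are therefore isolated. At every time~\eqref{eqTimes} that is not one of these zeros,
\begin{align}
\lim_{j\to\infty}\frac{|Z_0(\e_j+it)|}{Z_0(\e_j)}=p^{-r/2}|f(t)|>0~. \label{eqRevival}
\end{align}

\subsubsection{Restoring plaquettes and hopping}

We now show that for each fixed real $t$,
\begin{align}
Z(\e+it)-Z_0(\e+it)=o\big(Z_0(\e)\big)\qquad{\rm as}~\e\to0^+~. \label{eqCompare}
\end{align}
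Physically, every term in $W$ changes the electric energy of a typical hot state by a large amount, and so averages out in real time.

Let $\Pi_\mu$ project onto the physical states with flux $\mu$. Write $W=\sum_\delta W_\delta$, with $W_\delta=\sum_\mu\Pi_{\mu+\delta}W\Pi_\mu$. Then $\|W_\delta\|\leq\|W\|$, and only finitely many shifts $\delta$ occur. Each is supported on one link or one plaquette. On each link $\ell$ of its support, $\delta_\ell$ is a weight of the fundamental or antifundamental representation, and so is non-zero.

No such $\delta$ is orthogonal to $\Lambda$. To see this, take the straight line through $\ell$ that winds once around the lattice. It meets the support of $\delta$ only in $\ell$. The Wilson loop on this line with highest weight $\varpi$ gives an element $\nu\in S$ with $\<\nu,\delta\>=\<\varpi,\delta_\ell\>$. This is non-zero for some $\varpi$, because the dominant weights span the weight space.

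The change of electric energy under the shift $\delta$ is
\begin{align}
\omega_\delta(\mu)=K(\mu+\delta)-K(\mu)=2\<\mu+\rho,\delta\>+|\delta|^2~.
\end{align}
Fix $R>0$, and let $\Pi$ project onto the fluxes with $|\omega_\delta(\mu)|\leq R$ for at least one $\delta$. Each of these slabs has arbitrarily many disjoint translates by elements of $\Lambda$. By~\eqref{eqShift}, the translates have asymptotically equal probabilities. Therefore
\begin{align}
\tr\big(\Pi e^{-\e H_0}\big)=o\big(Z_0(\e)\big)~. \label{eqSlab}
\end{align}

Define $X=\sum_\delta W_\delta\,\omega_\delta^{-1}(1-\Pi)$, where $\omega_\delta$ is viewed as an operator diagonal in $\mu$. Then $\|X\|\leq C/R$ and $[K,X]=W(1-\Pi)$. In particular, $X$ preserves the domain of $K$. With $H_u=H_0+uW$ for $0\leq u\leq1$, we have
\begin{align}
W=[H_u,X]-[h+uW,X]+W\Pi~. \label{eqSplit}
\end{align}
We insert this into Duhamel's formula, at $\beta=\e+it$:
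\begin{align}
Z(\beta)-Z_0(\beta)=-\beta\int_0^1du~\tr\big(We^{-\beta H_u}\big)~.
\end{align}
The Dyson series and H\"older's inequality give the trace-norm bound
\begin{align}
\big\|e^{-\e H_u}-e^{-\e H_0}\big\|_1\leq\big(e^{\e\|W\|}-1\big)Z_0(\e)~. \label{eqDyson}
\end{align}
The first term of~\eqref{eqSplit} has vanishing diagonal elements in an eigenbasis of $H_u$, so it drops out of the trace. The second contributes at most $(C/R)\,\tr e^{-\e H_u}$ in modulus. For the third, the Cauchy-Schwarz inequality gives
\begin{align}
\big|\tr\big(W\Pi e^{-\beta H_u}\big)\big|\leq\|W\|\,\big[\tr\big(\Pi e^{-\e H_u}\big)\big]^{1/2}\big[\tr e^{-\e H_u}\big]^{1/2}~.
\end{align}
By~\eqref{eqSlab} and~\eqref{eqDyson} this is $o(Z_0(\e))$, uniformly in $u$. Altogether, the upper limit of $|Z(\beta)-Z_0(\beta)|/Z_0(\e)$ is at most $C|t|/R$. Since $R$ is arbitrary, Eq.~\eqref{eqCompare} follows.

Eqs.~\eqref{eqRevival} and~\eqref{eqCompare} show that $|Z(\e_j+it)|\to\infty$ for a dense set of $t$. This proves Theorem~\ref{thmGauge}.\hfill$\square$

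\medskip
The proof has two by-products. In pure gauge theory there is one coset and one value of $e$, so $|f|=1$. At the times~\eqref{eqTimes} we then obtain the infinite-temperature spectral form factor, at every coupling:
\begin{align}
\lim_{\e\to0^+}\frac{|Z(\e+it)|^2}{Z(\e)^2}=p^{-r}~.
\end{align}
Also, the first two steps did not use the representation of the fermions. Taking $h=0$, they show that $\tr e^{-sK}$ always has a natural boundary. In the original units,
\begin{align}
\beta H=s\big[K+2\xi^2B+2\xi h_0\big]~,\qquad s=\beta g^2/2~,\quad\xi=1/g^2~. \label{eqStrongGauge}
\end{align}
Lemmas~\ref{lemEntire} and~\ref{lemStable} thus extend the natural boundary to fermions in any representation, including the adjoint, for all $g$ outside a polar set.

\subsection{Perturbed CFTs and the sine-Gordon model}\label{secSG}

The barrier is not an artifact of the lattice. Consider a compact boson on a spatial circle of length $2\pi$, with Hamiltonian
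\begin{align}
H_0=\Delta\,n^2+\frac{w^2}{4\Delta}+N_L+N_R~. \label{eqBoson}
\end{align}
Here $n,w\in\Z$ are the momentum and winding numbers, and $N_L$ and $N_R$ are the oscillator levels. We have dropped the Casimir constant, which does not affect analyticity. Let ${\cal O}$ be the spatial average of the vertex operator of dimension $\Delta$ that raises $n$ by one. The sine-Gordon Hamiltonian is
\begin{align}
H=H_0+\xi\,({\cal O}+{\cal O}^\dagger)~,
\end{align}
with no ultraviolet cutoff. The attractive regime is $0<\Delta<1$.

\begin{theorem}\label{thmSG}
In each of the following cases, $\tr e^{-\beta(H_0+\xi W)}$ has a natural boundary for all $\xi$ outside a polar set.
\begin{enumerate}
\item[(i)] $H_0$ is the Hamiltonian of a unitary rational CFT on a circle, with positive central charge, and $W$ is any subleading perturbation.
\item[(ii)] $H_0+\xi W$ is the sine-Gordon Hamiltonian, with any $0<\Delta<1$.
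\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemEntire} and~\ref{lemStable}, it is enough that $W$ be subleading and that $Z_0=\tr e^{-\beta H_0}$ have a natural boundary.

In case (i), measure energies from the ground state. They are then integer multiples of $1/M$, for some integer $M$. So $Z_0$ is a power series in $e^{-\beta/M}$, with integer coefficients and radius of convergence one. The P\'olya-Carlson theorem states that such a series is either rational or has the unit circle as a natural boundary~\cite{Carlson}. By Cardy's formula, $Z_0$ grows faster than any power of $1/\beta$ as $\beta\to0^+$. It is therefore not rational.

In case (ii), appendix~\ref{appBound} shows that $W$ is subleading. For rational $\Delta$, the argument just given applies to $Z_0$. Appendix~\ref{appTheta} treats irrational $\Delta$.
\end{proof}

\section{Uniqueness of the reflected partition function}\label{secUnique}

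The natural boundaries of section~\ref{secFail} restrict how the couplings may move. They leave no freedom in the final answer.

\begin{theorem}\label{thmUnique}
Consider lattice QED or QCD, or a theory of Theorem~\ref{thmScalar} with $k=2$ or $k=3$. Take any path from $(\beta;{\bf c})$ to $(-\beta;\tilde{\bf c})$ on which neither $\beta$ nor the leading coupling ($g$ or $\lambda_{2k}$) vanishes. If $Z$ continues holomorphically, in $\beta$ and all couplings, along this path, then its final value is $Z(\beta;{\bf c})$. There are no exceptional couplings.
\end{theorem}

\begin{proof}
Continue the variables $s$ and $\xi$ of Eq.~\eqref{eqStrong} or~\eqref{eqStrongGauge} along the path. They are local coordinates that replace $\beta$ and the leading coupling. As long as $\re s>0$, the continuation of $Z$ equals the single-valued function $F$ supplied by Lemma~\ref{lemEntire}.

Suppose that the path reaches $\re s=0$, and consider the first point where it does. Then $F$ extends holomorphically to a polydisc around that point. Freeze the remaining couplings at their values there. We find that $F(s,\xi)$ continues across the imaginary $s$-axis for all $\xi$ in a disc. But $F(s,0)$ has a natural boundary and a disc is not polar, so this contradicts Lemma~\ref{lemStable}. Hence $\re s>0$ on the whole path.

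In the gauge theory, the path ends at $(s,-\xi)$. This reverses only the sign of $h_0$ in~\eqref{eqStrongGauge}, which the operator $\Theta$ undoes.

In the scalar theory, $s^{k+1}=\beta^{k+1}\lambda_{2k}$ returns to its initial value. So $s$ is multiplied by a $(k+1)$th root of unity with positive real part. For $k\leq3$, the only such root is 1. Then $\xi^2=\beta/s$ changes sign, and $\xi\to\pm i\xi$. For the upper sign, all scalar terms of~\eqref{eqStrong} return to their initial values, while both fermion terms change sign. Again $\Theta$ undoes this. The lower sign differs from the upper one by the unitary map $x\to-x$.
\end{proof}

As an illustration, omit the extra winding in~\eqref{eqPath} for $\phi^4$ theory, and take $\lambda_4(\t)=e^{-i\t}\lambda_4$. This path has the right end-point. However, $\arg s=2\t/3$ along it, so the continuation stops at $\t=3\pi/4$. No finite order of perturbation theory can distinguish the two paths, since each order is polynomial in $\lambda_4$.

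\section{Conclusions and further directions}\label{secEnd}

\subsection{Two notions of T-reflection}

Ref.~\cite{M1} describes T-reflection in two ways: as a sign change of $\beta$ in a given theory, and as a continuation that also moves the couplings. It asks whether these are the same operation. As statements about analytic continuation, they are different. The second holds exactly for every Hamiltonian~\eqref{eqH}. The first is blocked by a natural boundary in the theories of section~\ref{secFail}.

Lattice $\phi^6$ theory displays both facts at once. Its partition function at $-\beta$ exists and equals the one at $+\beta$, with the same couplings. Yet, for almost every coupling, it can be reached only by moving through theories with other couplings.

The exact statement also revises the proposed applications. The phase $(-1)^N$ belongs to the free theory alone, so it lacks the stability expected of an anomaly. The constraint on the vacuum energy survives in theories that are their own reflection, but not in general.

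\subsection{Remaining gaps}

We have not shown that the polar sets in Theorems~\ref{thmScalar} and~\ref{thmSG} contain no physical couplings. The example in section~\ref{secStable} shows that this needs input beyond analyticity, such as the revivals that we used for gauge theories.

Theorem~\ref{thmExact} excludes scalar potentials with flat directions, and hence ${\cal N}=4$ super Yang-Mills theory. It also says nothing about topological terms, chiral CFTs, or non-confining potentials. Its conclusion passes to continuum limits, but we do not claim that the intermediate values~\eqref{eqZtheta} do.

Finally, a natural boundary does not forbid defining a function on the far side by some other rule. The constructions of~\cite{M2,DM,CDS} are of this kind, and our results do not contradict them.

\subsection{Future directions}

Theorem~\ref{thmScalar} would extend to $O(n)$ models if the single-site oscillator with potential $|x|^{4}$ in $n$ dimensions were shown to have a natural boundary. Continuum $\phi^4$ theory needs a new idea, because its interaction is not subleading relative to the free Hamiltonian. It would also be interesting to know whether flat directions of the potential restore a non-trivial phase.

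\appendix

\section{Two estimates for the sine-Gordon model}\label{appSG}

\subsection{The interaction is subleading}\label{appBound}

Convergence of sine-Gordon perturbation theory for $\Delta<1$ goes back to Fr\"ohlich~\cite{Frohlich}. We need an operator version, uniform in the winding number. Our starting point is a known exchange relation for vertex operators, which has been used to bound their modes (see, for example,~\cite{TL}).

With $[a_m,a_n^\dagger]=\delta_{mn}$, define the chiral vertex operator
\begin{align}
Y(z)=\exp\Big(\sqrt\Delta\sum_{n\geq1}\frac{a_n^\dagger z^n}{\sqrt n}\Big)\exp\Big(-\sqrt\Delta\sum_{n\geq1}\frac{a_nz^{-n}}{\sqrt n}\Big)=\sum_{m\in\Z}Y_mz^m~.
\end{align}
The mode $Y_m$ raises the level by $m$. The conjugate field $Y^*(z)=\sum_mY_m^\dagger z^{-m}$ is obtained by reversing the sign of $\sqrt\Delta$. In the sector of winding $w$,
\begin{align}
{\cal O}=\Sigma\otimes\sum_{m\in\Z}Y_m\otimes Y_{m+w}~,
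\end{align}
where the unitary operator $\Sigma$ raises the momentum number by one.

Normal ordering $Y^*(z')Y(z)$ produces the factor $(1-z/z')^{-\Delta}$, and the opposite order produces $(1-z'/z)^{-\Delta}$. The normal-ordered product equals 1 at $z=z'$. Between states of finite level we therefore have the identity of formal series
\begin{align}
\Big(1-\frac z{z'}\Big)^{\Delta-1}Y^*(z')Y(z)+\frac{z'}z\Big(1-\frac{z'}z\Big)^{\Delta-1}Y(z)Y^*(z')=\sum_{j\in\Z}\Big(\frac z{z'}\Big)^j~.
\end{align}
Write $(1-x)^{\Delta-1}=\sum_{j\geq0}b_jx^j$. The coefficient of $(z/z')^m$ gives
\begin{align}
\sum_{j\geq0}b_j\big(Y_{m-j}^\dagger Y_{m-j}+Y_{m+1+j}Y_{m+1+j}^\dagger\big)=1~.
\end{align}
For $0<\Delta<1$, the coefficients $b_j=\prod_{i=1}^{j}(1-\Delta/i)$ are positive and decreasing, with $b_0=1$ and $b_j\sim j^{-\Delta}/\Gamma(1-\Delta)$. It follows that
\begin{align}
\|Y_m\|\leq1~,\qquad\sum_{m\in I}Y_m^\dagger Y_m\leq C|I|^\Delta~, \label{eqWindow}
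\end{align}
for every set $I$ of consecutive integers.

Put $\hat N=1+N_L+N_R$, and let $Q_j$ project onto $2^j\leq\hat N<2^{j+1}$. Suppose that $\psi$ has definite $\hat N$ and $w$. The terms of ${\cal O}\psi$ with different $m$ have different values of $\hat N$, and so are orthogonal. At most $2^j$ consecutive values of $m$ survive the projection $Q_j$. Applying the first bound in~\eqref{eqWindow} to $Y_{m+w}$ and the second to $Y_m$, we find
\begin{align}
\|Q_j{\cal O}\psi\|^2\leq C\,2^{j\Delta}\|\psi\|^2~.
\end{align}
The constant does not depend on $w$, which ${\cal O}$ preserves. The range of $Q_l$ contains $2^l$ values of $\hat N$, so the Cauchy-Schwarz inequality gives $\|Q_j{\cal O}Q_l\|\leq C\,2^{(j\Delta+l)/2}$. The same argument for ${\cal O}^\dagger$ gives this bound with $j$ and $l$ exchanged on the right. The geometric mean of the two bounds is
\begin{align}
\|Q_j{\cal O}Q_l\|\leq C\,2^{(j+l)(1+\Delta)/4}~.
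\end{align}
Since $\Delta<1$, we may choose $\sigma$ with $(1+\Delta)/4<\sigma<1/2$. Summing over $j$ and $l$ shows that $\hat N^{-\sigma}{\cal O}\hat N^{-\sigma}$ is bounded. Hence
\begin{align}
|\<\psi|{\cal O}|\psi\>|\leq C\,\<\psi|(1+H_0)^{2\sigma}|\psi\>~.
\end{align}
As $2\sigma<1$, the form ${\cal O}+{\cal O}^\dagger$ is subleading.

\subsection{The compact boson for irrational $\Delta$}\label{appTheta}

Let $\Phi(\beta)=\prod_{n\geq1}(1-e^{-n\beta})$. The partition function of~\eqref{eqBoson} is
\begin{align}
Z_0(\beta)=\frac{\vartheta(\Delta\beta)\,\vartheta(\beta/4\Delta)}{\Phi(\beta)^2}~,\qquad
\vartheta(\beta)=\sum_{n\in\Z}e^{-\beta n^2}=\frac{\Phi(2\beta)^5}{\Phi(\beta)^2\,\Phi(4\beta)^2}~,
\end{align}
where the last equality follows from Jacobi's triple product. At $\beta=\e+2\pi ix$ we have
\begin{align}
-\e\log|\Phi(\beta)|=\re\sum_{m\geq1}\frac{\e}{m(e^{m\beta}-1)}~\longrightarrow\sum_{m\geq1:~mx\in\Z}\frac1{m^2}\qquad{\rm as}~\e\to0^+~.
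\end{align}
This follows by dominated convergence, since the $m$th term has modulus at most $1/m^2$. The limit is zero for irrational $x$, and $\pi^2/6b^2$ for $x=a/b$ in lowest terms.

Now let $\Delta$ be irrational and $x=a/b\neq0$. Every factor $\Phi$ inside the two theta functions is evaluated at an irrational multiple of $\beta$, and contributes zero to this limit. Only the denominator remains, so
\begin{align}
\lim_{\e\to0^+}\e\log|Z_0(\e+2\pi ia/b)|=\frac{\pi^2}{3b^2}>0~.
\end{align}
Thus $Z_0$ is unbounded near a dense set of points of the imaginary axis, and it has a natural boundary.

\end{document}
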